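# Rewritability of Ontology-Mediated Queries in Metric Temporal Logic Is Undecidable, Even without Disjunction and Punctuality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no algorithm recognises the first-order rewritable ontology-mediated queries in metric temporal logic MTL under the event-based semantics. This holds already for Horn ontologies whose temporal ranges are all of the form $(0,r]$ or $(0,r)$: the FO$(<)$-rewritable queries of this kind cannot be told from the $\mathrm{NC}^1$-hard ones. The proof also shows that membership in $\mathrm{AC}^0$ is undecidable for deterministic timed automata, and that first-order definability is undecidable for deterministic register automata over ordered data. With arbitrary ranges, the gap widens to P-hardness for Horn ontologies and to coNP-hardness in general. In contrast, queries with only punctual ranges obey a decidable trichotomy.

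## 1 Introduction

Suppose we are handed an ontology $\Pi$ in metric temporal logic MTL and an atom $A$. Can an algorithm tell whether some first-order query returns, over every timestamped data instance, exactly the moments at which $A$ follows from $\Pi$ and the data? We show that it cannot, even if $\Pi$ is Horn and its operators only inspect windows of the immediate past.

Such a query, called a *rewriting*, allows a database system to answer the ontology-mediated query (OMQ) $(\Pi,A)$, for instance over sensor logs [12]. Ryzhikov, Wałęga and Zakharyaschev [20] studied rewritings under the event-based semantics, grouping OMQs by the shape of their rules and by the ranges of their operators. They proved that OMQ answering is coNP-complete for data complexity in general and P-complete for Horn ontologies. It is $\mathrm{NC}^1$-complete if all ranges are punctual, and in NL if none is, or in L if the ontology is also Horn. Infinite ranges guarantee first-order (FO) rewritability.

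A lower bound for a class says little about a particular OMQ. For example, the recursive rule
$$\Diamond_{(0,10]}\,\mathsf{fault}\to\mathsf{fault}$$
lets a fault persist while readings keep arriving within 10 seconds of each other. It has an FO-rewriting, which looks for a recorded fault followed by no longer gap. One would like to detect such cases automatically.

This can be done for atomic queries with $\mathcal{ALC}$ ontologies [10]. It can also be done for OMQs in linear temporal logic LTL [17], thanks to the effective characterisations of the regular languages in FO and in $\mathrm{AC}^0$ [21, 19, 6]. The problem becomes undecidable when LTL is combined with recursion over binary relations between objects [5]. As far as we know, it has been open for MTL. Non-punctual Horn ontologies looked like the best candidate for a positive answer: they are evaluated deterministically, and banning punctuality is the classical way to make MTL decidable [3].

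Our results are as follows. Each undecidability result holds under the promise that one of the two alternatives is true.

| Ranges | Rules | Result |
|---|---|---|
| $(0,r]$ and $(0,r)$, $r\le\infty$ | Horn | FO$(<)$-rewritable or $\mathrm{NC}^1$-hard: undecidable (Theorem 5) |
| arbitrary | Horn | FO$(<)$-rewritable or P-hard: undecidable (Theorem 2) |
| arbitrary | arbitrary | FO$(<)$-rewritable or coNP-hard: undecidable (Theorem 2) |
| punctual | arbitrary | in $\mathrm{AC}^0$, in $\mathrm{ACC}^0\setminus\mathrm{AC}^0$ or $\mathrm{NC}^1$-complete: decidable (Theorem 4) |

The first row is the main result. It needs no complexity-theoretic assumption and no restriction on the signature of the data. Its proof also shows that the effective characterisations of regular languages have no counterpart for deterministic timed automata and $\mathrm{AC}^0$, or for deterministic register automata over ordered data and FO (Corollary 10).

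Definability problems for *nondeterministic* timed and register automata are known to be undecidable [14, 8], but so is their universality. For deterministic timed automata, even equivalence is decidable [2]. Over data with equality only, positive results are known for deterministic register automata and restricted logics [8], and for orbit-finite monoids [11].

A single deterministic run cannot verify a computation of a Turing machine. The complexity of a language, however, depends on how many different runs can survive on the same input. We design a two-register automaton whose surviving runs are forced to link up into a tape, on which a given machine is then simulated. The number of survivors is bounded just in case the machine uses bounded space.

Several ingredients come from elsewhere. Viewing many runs on one word as a population of agents follows [9]. Evaluating formulas by order-preserving maps is in the spirit of [7, 1], and keeping register values in the fractional parts of timestamps is as in [13]. Theorem 2 adapts Mayr's budget technique for lossy counter machines [18], and Theorem 4 transfers the trichotomy of [6], as was done for LTL in [17].

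## 2 MTL Ontology-Mediated Queries

We use the language and semantics of [20]. A *range* $\varrho$ is a non-empty interval whose end-points are non-negative dyadic rationals or $\infty$. It is *punctual* if it has the form $[r,r]$. We write $(0,r\rangle$ for either of $(0,r]$ and $(0,r)$. An *MTL-program* is a finite set of rules
$$\vartheta_1\land\dots\land\vartheta_k\to\vartheta_{k+1}\lor\dots\lor\vartheta_{k+l},$$
where each $\vartheta_i$ is $P$, $\Diamond_\varrho P$ or $\Box_\varrho P$ for an atom $P$. An empty body is $\top$ and an empty head is $\bot$. In a *hornMTL-program*, every head is an atom or $\bot$. An *OMQ* is a pair $\boldsymbol q=(\Pi,A)$ of a program and an atom.

A *data instance* $\mathcal D$ consists of a finite non-empty set $\mathsf{ts}(\mathcal D)$ of non-negative dyadic rationals, its *timestamps*, and a set of facts $P(t)$ with $t\in\mathsf{ts}(\mathcal D)$. Any atom may occur in a fact. An interpretation over $\mathcal D$ assigns to every atom a subset of $\mathsf{ts}(\mathcal D)$ that contains the timestamps of its facts. Both operators look into the past: $\Diamond_\varrho P$ holds at $t$ if $P$ holds at some $t'\in\mathsf{ts}(\mathcal D)$ with $t-t'\in\varrho$, and $\Box_\varrho P$ holds at $t$ if $P$ holds at all such $t'$. A *model* satisfies all rules at all timestamps. A timestamp is a *certain answer* to $\boldsymbol q$ if $A$ holds at it in every model of $\Pi$ over $\mathcal D$.

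An *$\mathcal L$-rewriting* of $\boldsymbol q$ is an $\mathcal L$-query that defines the certain answers over every $\mathcal D$. It is evaluated in an ordered structure that lists the timestamps and has predicates for the facts and for the binary digits of the timestamps. In FO$(<)$ one can define the digits of the difference of two timestamps and compare this difference with constants [20, Appendices A and B].

Queries in FO$(<)$ and FO$(<,+)$ are in $\mathrm{AC}^0$. The other target languages of [20] are FO(RPR), FO(DTC), FO(TC) and datalog(FO). They extend FO$(<)$, and their queries are in $\mathrm{NC}^1$, L, NL and P, respectively. Circuit classes are non-uniform below. A *projection* is a polynomial-size reduction in which every output bit depends on at most one input bit. Recall that $\mathrm{NC}^1\not\subseteq\mathrm{AC}^0$ [15].

**Equations.** We specify Horn programs by equations. A *system* is a list of equations $P:=\varphi_P$, one for each of its atoms. Here $\varphi_P$ is a Boolean combination of atoms that come earlier in the list and of formulas $\Diamond_\varrho P'$, where $0\notin\varrho$ and $P'$ is any atom of the system. By induction on timestamps, and on the list within a timestamp, a system has exactly one *solution* over $\mathsf{ts}(\mathcal D)$. The solution does not depend on the facts of $\mathcal D$.

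For each atom $P$ we take a fresh atom $\overline P$ and extend the solution by interpreting it as the complement of $P$. A fact about $P$ or $\overline P$ is *false* if it fails in the solution.

**Lemma 1.** *From a system one can compute a hornMTL-program with the same ranges that has a model over $\mathcal D$ iff $\mathcal D$ contains no false fact. In every model, the atoms $P$ and $\overline P$ are interpreted as in the solution.*

*Proof.* Write $\varphi_P$ and $\neg\varphi_P$ in disjunctive normal form. Replace $\neg P'$ by $\overline{P'}$ and $\neg\Diamond_\varrho P'$ by $\Box_\varrho\overline{P'}$. Take the rule $\psi\to P$ for each disjunct $\psi$ of the first formula, the rule $\psi\to\overline P$ for each disjunct $\psi$ of the second, and $P\land\overline P\to\bot$. The solution satisfies these rules. By the induction above, every model contains the solution, and the rules with head $\bot$ exclude anything more. ∎

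Borrowing from event-clock automata [4], let $\mathsf{age}(P)$ be the time since the last strictly earlier occurrence of $P$, or $\infty$ if there is none. Then $\mathsf{age}(P)\le r$ is $\Diamond_{(0,r]}P$, and $\mathsf{age}(P)<r$ is $\Diamond_{(0,r)}P$. So every comparison of an age with a constant is expressible with ranges $(0,r\rangle$.

**Frames.** Both of our reductions encode their input in the timestamps alone. Fix a power of two $K\ge8$ and a set of *opcodes* contained in $\{5,\dots,K-1\}$. Let $t_0$ be the first timestamp of $\mathcal D$, and put $a_n=t_0+Kn$. We call $a_n$ an *anchor* if $a_0,\dots,a_n$ are all timestamps. In this case, *frame* $n$ is the interval $(a_n,a_n+K)$, and its *slot* $i<K$ holds the set of *positions*
$$S_{n,i}=\{z\in(0,1)\mid a_n+i+z\in\mathsf{ts}(\mathcal D)\}.$$
The *opcode of frame* $n$ is the least opcode $o$ with $S_{n,o}\neq\emptyset$, if there is one.

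We abbreviate $\mathsf{age}(P)<K$ to $\mathsf{seen}(P)$. At the anchor $a_{n+1}$, this says that $P$ holds somewhere in frame $n$. Inside frame $n$, for an atom $P$ that is true only at anchors, it says that $P$ holds at $a_n$. Our systems begin with the equations
$$
\begin{aligned}
\mathit{All}&:=\top, & \mathit{First}&:=\neg\Diamond_{(0,\infty)}\mathit{All},\\
Z&:=\mathit{First}\lor(\mathsf{age}(Z)=K), & I_i&:=(i<\mathsf{age}(Z)<i+1),\\
J_i&:=I_i\land\neg(\mathsf{age}(I_i)<1), & O_o&:=Z\land\mathsf{seen}(I_o)\land\textstyle\bigwedge_{o'<o}\neg\mathsf{seen}(I_{o'}),
\end{aligned}\tag{1}
$$
where $i<K$ and $o,o'$ are opcodes. Thus $Z$ marks the anchors, $I_i$ marks the timestamps in slot $i$ of each frame, and $J_i$ marks the first of them. The atom $O_o$ holds at the anchor $a_{n+1}$ iff frame $n$ has opcode $o$.

All these atoms are FO$(<)$-definable. Indeed, $t$ is an anchor iff $t-t_0\in K\mathbb N$ and, for every timestamp $t'<t$ with $t'-t_0\in K\mathbb N$, the number $t'+K$ is also a timestamp. The first condition can be read off the digits of $t-t_0$, and the other equations are not recursive. The position of a timestamp $t$ is the fractional part of $t-t_0$, so FO$(<)$ can also compare positions in different frames.

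## 3 OMQs with Arbitrary Ranges

When all ranges are available, any OMQ can be hidden behind a halting problem.

**Theorem 2.** *Given a two-counter machine $\mathcal C$ and an OMQ $\boldsymbol q$ with no temporal operators in its rule heads, one can compute an OMQ $\boldsymbol q_{\mathcal C}$, which is Horn if $\boldsymbol q$ is, such that:*

*(i) if $\mathcal C$ halts, then $\boldsymbol q_{\mathcal C}$ is FO$(<)$-rewritable;*

*(ii) otherwise, answering $\boldsymbol q$ is logspace reducible to answering $\boldsymbol q_{\mathcal C}$.*

*Proof.* We confine $\boldsymbol q$ to a set of timestamps, the *arena*, whose size is bounded iff $\mathcal C$ halts. We assume that $\mathcal C$ starts with empty counters in a non-halting state.

*A lossy machine.* Consider a machine with four finite sets $B,U,C_1,C_2\subseteq(0,1)$, initially empty, and three kinds of actions:

- $\mathsf{move}(X,Y)$ is enabled if $X\ne\emptyset$, and transfers $\min X$ to $Y$;
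- $\mathsf{empty}(X)$ is enabled if $X=\emptyset$, and changes nothing;
- $\mathsf{grow}$ pours all the sets into $B$ and adds at most one new element to $B$.

After each action, any elements may disappear.

The control graph is obtained from that of $\mathcal C$. An increment of counter $i$ becomes $\mathsf{move}(B,C_i)$. A decrement becomes $\mathsf{move}(C_i,U)$ followed by $\mathsf{move}(B,U)$. A successful zero test becomes $\mathsf{empty}(C_i)$ followed by $\mathsf{move}(B,U)$. In any non-halting state of $\mathcal C$, the machine may also end the current *round* by $\mathsf{empty}(B)$ followed by $\mathsf{grow}$. It then either restarts $\mathcal C$ or enters a new state. The only transition of that state, called $\mathit{use}$, is a loop performing $\mathsf{move}(B,U)$.

Suppose $\mathcal C$ halts after $H$ steps. We claim that the total size of the four sets never exceeds $H$. The first violation would be a $\mathsf{grow}$ applied at size $H$. The round ending there began with at most $H$ elements, all in $B$, so it lost none. Each simulated step takes one element from $B$, and $B$ is now empty. So exactly $H$ steps were simulated, all faithfully. But then the halting state was reached, and the round could not be ended.

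Suppose $\mathcal C$ does not halt. Then, for any finite non-empty $Y\subseteq(0,1)$, a lossless run of length $O(|Y|^2)$ reaches the state of $\mathit{use}$ with $B=Y$.

*The arena.* Take the transitions of the lossy machine as opcodes, choosing $K$ large enough. Frame $n$ describes the sets $S_{n,0},\dots,S_{n,3}$, read as $B,U,C_1,C_2$, and the transition applied to them. The new element for $\mathsf{grow}$ is $\min S_{n,4}$, if it exists. We add to (1) an atom $\mathit{Err}$ that holds in two cases:

- at an anchor $a_{n+1}$, if frame $n$ has no opcode, or its transition is not enabled, or its transition does not start where that of frame $n-1$ ends (for $n=0$, in the initial state);
- at a timestamp in slot $i\le3$ of frame $n$, unless $n>0$ and its position belongs to the corresponding set produced by the transition of frame $n-1$.

The first case is a Boolean combination of $Z$, $\mathit{First}$, $O_o$, $\mathsf{seen}(I_j)$, $\mathsf{age}(O_o)\le K$ and $\mathsf{age}(\mathit{First})\le K$. In the second case, $\mathsf{seen}(O_o)$ gives the opcode of frame $n-1$. For $d=K+i-j$, the formulas $\Diamond_{[d,d]}I_j$ and $\Diamond_{[d,d]}J_j$ say that the current position belongs to $S_{n-1,j}$ and that it is the minimum of this set, respectively. So $\mathit{Err}$ has a non-recursive equation. The arena is defined by
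$$\mathit{Ar}:=I_4\land\mathsf{seen}(O_{\mathit{use}})\land\neg\Diamond_{(0,\infty)}\mathit{Err}\land\big(\Diamond_{[K+4,K+4]}I_0\lor\Diamond_{[K+3,K+3]}I_1\big).$$

All atoms of this system are FO$(<)$-definable. If the arena meets frame $n$, then frames $0,\dots,n-1$ describe a run ending with $\mathit{use}$, and the arena positions in frame $n$ lie in $S_{n-1,0}\cup S_{n-1,1}$. Every $\mathit{use}$ shrinks $B$. Hence, if $\mathcal C$ halts after $H$ steps, the arena has at most $H^2$ elements.

*The OMQ.* Let $\boldsymbol q=(\Pi,A)$, with atoms different from those of the system. After scaling time by a power of two, we may assume that all finite end-points in $\Pi$ are integers. The program of $\boldsymbol q_{\mathcal C}$ consists of:

- the program given by Lemma 1;
- the rules $P\to P^*$ and $\overline{\mathit{Ar}}\to P^*$, with a fresh $P^*$ for each atom $P$ of $\Pi$;
- the rules of $\Pi$, with $\mathit{Ar}$ added to each body, $\Diamond_\varrho P$ replaced by $\Diamond_{K\varrho}P$, and $\Box_\varrho P$ replaced by $\Box_{K\varrho}P^*$.

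The query atom is $A$. Call a model *reduced* if, outside the arena, the atoms of $\boldsymbol q$ hold only where the data says so, and each $P^*$ holds only where the data or its two rules require. Bodies are monotone, and the modified rules of $\Pi$ apply only in the arena. So every model can be shrunk to a reduced one, and reduced models suffice to determine the certain answers.

(i) The presence of a false fact is FO$(<)$-expressible and makes every timestamp a certain answer. In the absence of false facts, a reduced model is determined by the values of the atoms of $\boldsymbol q$ on at most $H^2$ timestamps. An FO$(<)$-formula can name these timestamps and go through all the possibilities.

(ii) Let $\mathcal D$ be an input for $\boldsymbol q$, and let $c$ be the largest finite end-point in $\Pi$, or $0$ if there is none. By subtracting integers from timestamps, make the first one smaller than $1$ and shorten every gap longer than $c+1$ to a length in $(c,c+1]$. This does not affect which differences lie in which ranges. All timestamps are now below some integer $m=O(|\mathsf{ts}(\mathcal D)|)$.

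For a timestamp $t$ with fractional part $f$, put $z_t=(1+2f)/4$. Extend the set of all $z_t$ to a set $Y$ of at least $m$ dyadic numbers in $(0,1)$. Write down, as frames, the lossless run that fills $B$ with $Y$ and then takes $\mathit{use}$ $m$ times, and add a final anchor. Copy each $t$, with its facts about the atoms of $\boldsymbol q$, to position $z_t$ in slot 4 of the frame following the $(\lfloor t\rfloor+1)$-th $\mathit{use}$. This takes logarithmic space, because $B$ is emptied in increasing order and $C_1,C_2$ behave as queues.

The arena consists exactly of the copies. How $t-t'$ compares with an integer depends only on $\lfloor t\rfloor-\lfloor t'\rfloor$ and on the order of the fractional parts. Hence $t-t'\in\varrho$ iff the difference of the copies is in $K\varrho$. So the reduced models correspond to the models of $\Pi$ over $\mathcal D$, and $t$ is a certain answer iff its copy is. ∎

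There are a P-hard Horn OMQ and a coNP-hard OMQ without temporal operators in their heads [20, Section 3]. Taking these as $\boldsymbol q$, we obtain:

**Corollary 3.** *Unless $\mathrm{NL}=\mathrm P$, rewritability of hornMTL-OMQs to each of FO(RPR), FO(DTC) and FO(TC) is undecidable. Unless $\mathrm P=\mathrm{NP}$, both datalog(FO)-rewritability and membership in P are undecidable for MTL-OMQs.*

## 4 OMQs with Punctual Ranges $[r,r]$

The previous proof mixes punctual and non-punctual ranges. Punctual ranges alone do not lead beyond regular languages.

**Theorem 4.** *Answering any OMQ with only punctual ranges is in $\mathrm{AC}^0$, or in $\mathrm{ACC}^0\setminus\mathrm{AC}^0$, or $\mathrm{NC}^1$-complete under constant-depth reductions. Given the OMQ, one can compute a case that applies.*

*Proof.* Choose a dyadic $g>0$ and an integer $m\ge1$ such that all end-points in $\boldsymbol q$ belong to $\{0,g,\dots,mg\}$. Link two timestamps if their difference is in this set, and call the connected components *clusters*. Models can be chosen independently on different clusters.

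Describe a cluster with first timestamp $t$ by a word. Its letter number $k\ge0$ is the set of atoms of $\boldsymbol q$ recorded at $t+kg$, or $*$ if $t+kg$ is not a timestamp. Such words begin and end with a set and have no factor $*^m$. Let $L_\bot$ consist of the words of clusters that have no model. Let $L_A$ consist of the words of clusters with a marked timestamp that is a certain answer over the cluster. Both languages are effectively regular, as an automaton can guess a model while remembering its last $m$ letters.

A timestamp is a certain answer iff some cluster is in $L_\bot$ or its own cluster, marked at it, is in $L_A$. Cluster words have length at most $m\cdot|\mathsf{ts}(\mathcal D)|$, and each letter is found by adding a hard-wired number to a timestamp. So answering $\boldsymbol q$ is constant-depth reducible to $L_\bot$ and $L_A$.

If $L_A$ contains all marked cluster words, which is decidable, then $\boldsymbol q$ is trivial. Otherwise, fix an instance $\mathcal D^\circ$ with a timestamp $t^\circ$ that is not a certain answer. Restricting a model over $\mathcal D^\circ$ to its first timestamp shows that a single timestamp without facts has a model.

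Turn a cluster word of length $n$ into an instance as follows. If letter $k$ is a set, record it at $kg$. If it is $*$, put a timestamp without facts at $(k+(k+1)/2^n)g$, where it forms a cluster of its own. This reduces $L_A$ to answering $\boldsymbol q$. Placing the instance far after $\mathcal D^\circ$ and asking about $t^\circ$ does the same for $L_\bot$.

Thus $\boldsymbol q$ is constant-depth equivalent to the pair $L_\bot,L_A$. Every regular language falls under one of the three cases of the theorem, and the case can be computed from its syntactic morphism [6]. The higher of the cases of $L_\bot$ and $L_A$ applies to $\boldsymbol q$. ∎

## 5 OMQs with Non-Punctual Ranges

Without punctual ranges, we can no longer compare unboundedly many positions in consecutive frames, as we did in Section 3. The program constructed below carries just two positions from one frame to the next.

Our Turing machines $M$ are deterministic, with states $Q$, tape alphabet $\Gamma$ and transition function $\delta\colon Q\times\Gamma\to Q\times\Gamma\times\{L,R\}$. They start in state $e_0$ on cell 1 of a blank one-way tape, never move left from cell 1, and never stop. Call $M$ *bounded* if it visits only finitely many cells. Boundedness is undecidable: let $M$ simulate a given machine, visit a new cell after each simulated step, and shuttle between two cells once that machine halts.

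**Theorem 5.** *Given $M$, one can compute a hornMTL-OMQ $\boldsymbol q_M$, all of whose ranges have the form $(0,r\rangle$ with $r\in\mathbb N\cup\{\infty\}$, such that:*

*(i) if $M$ is bounded, then $\boldsymbol q_M$ is FO$(<)$-rewritable;*

*(ii) otherwise, answering $\boldsymbol q_M$ is $\mathrm{NC}^1$-hard under projections, and so not in $\mathrm{AC}^0$.*

We first prove the corresponding statement for a register automaton, and then express this automaton in hornMTL.

**The automaton.** The automaton $\mathcal R_M$ reads words of *instructions* $(o,u,p,v)$. The *entries* $u,p,v$ are rationals in $(0,1)$, and the opcode $o$ is $\mathsf{call}$, $\mathsf{ret}$, $\mathsf{jump}$ or $\mathsf{step}_{e,b}$ with $e\in Q$ and $b\in\Gamma$. We omit unused entries from the notation.

There are two registers, the *address* $x$ and the *cursor* $y$. The control state consists of a mode (*busy* or *idle*), a tape symbol $a\in\Gamma$ and a head $h\in Q\cup\{-\}$. In the *fresh* configuration at $z$, we have $x=y=z$, the mode is busy, $a$ is blank and $h=-$.

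The first instruction of a word, whatever it is, puts $\mathcal R_M$ in the fresh configuration at its entry $v$. Later instructions are processed according to the table below, and the run gets stuck if a condition fails. In the third row, $\delta(e,b)=(e',b',d)$. The map $g_{u,v}$ sends the closed interval between $u$ and $v$ to $v$ and fixes all other numbers. Note that it is non-decreasing.

| Instruction | Conditions | Effect |
|---|---|---|
| $\mathsf{call}(u,p,v)$ | $u\le p<v$ and $h=-$. If $x=u$: busy and $y=p$. If $x>u$: idle and $x\notin(p,v)$. | $a:=$ blank. If $x\in\{u,v\}$: $y:=v$. If $x=v$: become busy and $h:=e_0$. |
| $\mathsf{ret}(u,p)$ | $h=-$. If $x=u$: busy and $y=p$. If $x>u$: idle and $x\le p$. | If $x=u$: become idle. |
| $\mathsf{step}_{e,b}(u,v)$ | If $h\ne-$: $x=u$ and $(h,a)=(e,b)$. If $h\neq-$ and $d=L$: $y=v$. If $d=R$, busy and $x<y=u$: $x=v$. | If $x=u$: $a:=b'$. If $x=v$: $h:=e'$; otherwise $h:=-$. |
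| $\mathsf{jump}(u,v)$ | Idle and $h=-$. | Take the fresh configuration at $g_{u,v}(x)$. |

Let $L_M$ be the set of non-empty words on which $\mathcal R_M$ does not get stuck.

A *test* is a word without jumps. A number $z$ *passes* a test if the run on it from the fresh configuration at $z$ does not get stuck and ends idle with $h=-$. The address never changes during such a run, and we refer to the run as *agent* $z$.

Agents do not communicate, but they read the same instructions. Before a busy agent can become idle, its cursor has to sweep over all larger agents, and none of them allows the cursor to pass without calling it. So the agents that pass a test are forced to form a call stack, and their cursors turn this stack into a tape.

**Lemma 6.** *(i) If $M$ visits exactly $s$ cells, then every test is passed by fewer than $s$ numbers.*

*(ii) Suppose $M$ visits more than $w$ cells. For every $w$-element set $X$ of rationals in $(0,1)$ and every further such rational $z_*$, there is a test with entries in $X\cup\{z_*\}$ that is passed by all elements of $X$. Its length is $2^{O(w)}$, with the constant depending only on $M$.*

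*Proof.* (i) Note that $s\ge2$. Suppose that $x_1<\dots<x_s$ pass the same test. We claim that, for every $k\le s$, there is a moment at which:

- $x_1,\dots,x_k$ are busy;
- the cursor of $x_i$ is $x_{i+1}$ for $i<k$, and the cursor of $x_k$ is $x_k$;
- if $k>1$, the last instruction read is a call with $v=x_k$.

For $k=1$, take the beginning of the test. Suppose we have such a moment for some $k<s$. Agent $x_k$ ends up idle, so some later instruction has the form $\mathsf{ret}(x_k,p)$. Take the first one. Until then $x_k$ is busy, so no $\mathsf{call}$ or $\mathsf{ret}$ with $u<x_k$ occurs. Hence $x_1,\dots,x_{k-1}$ keep their modes and cursors. The cursor of $x_k$ is changed only by instructions $\mathsf{call}(x_k,p',v)$, each of which takes it from $p'$ to $v>p'$.

This cursor starts below $x_{k+1}$ and ends at $p$. We have $x_{k+1}\le p$, because agent $x_{k+1}$ accepts $\mathsf{ret}(x_k,p)$. So one of these calls has $p'<x_{k+1}\le v$. Agent $x_{k+1}$ accepts that call too, which forces $v=x_{k+1}$. The moment after this call proves the claim for $k+1$.

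Take the moment for $k=s$, and regard agent $x_{s+1-j}$ as cell $j$ of a tape. The last call has made all cells blank, given the head $e_0$ to cell 1, and left the other cells without a head. So the agents hold the initial configuration of $M$.

We show that they hold a configuration of the computation of $M$ at all later moments, with their modes and cursors unchanged. Let cell $j$ have the head. This agent accepts no $\mathsf{call}$ or $\mathsf{ret}$. So the next instruction is $\mathsf{step}_{e,b}(u,v)$, where $u$ is the address of cell $j$, and $e,b$ are the current state and symbol.

- If $M$ moves left, then $j>1$. The cursor of cell $j$ is the address of cell $j-1$, and cell $j$ forces $v$ to be this address.
- If $M$ moves right, then $j<s$, since $M$ visits only $s$ cells. Cell $j+1$ is busy, and its cursor $u$ is above its address, so it forces $v$ to be its address.

In both cases, the effect of the instruction is the next configuration of $M$. Thus one of the agents still has the head at the end of the test, which is a contradiction.

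(ii) Let $X=\{x_1<\dots<x_w\}$. For indices $j_1<\dots<j_m$, give the cells $1,\dots,m,m+1$ the addresses $x_{j_m},\dots,x_{j_1},z_*$. Let $\mathit{run}(j_1,\dots,j_m)$ list, as $\mathsf{step}$ instructions, the moves of $M$ from the initial configuration up to its first move into cell $m+1$. No configuration repeats before that move, so there are at most $|Q|\,w\,|\Gamma|^w$ of them.

Define words $\sigma(i_1,\dots,i_k)$, for $i_1<\dots<i_k$, recursively. For $j=i_k+1,\dots,w$ in turn, write
$$\mathsf{call}(x_{i_k},x_{j-1},x_j)\quad \mathit{run}(i_1,\dots,i_k,j)\quad \sigma(i_1,\dots,i_k,j),$$
and then write $\mathsf{ret}(x_{i_k},x_w)$. The test is $\sigma(w)\,\sigma(w-1)\cdots\sigma(1)$, with $z_*$ in the unused entries. Every increasing sequence of indices is treated once, so the length is $2^{O(w)}$.

By induction along the test, the following holds for the agents in $X$ just before each of the calls displayed for $\sigma(i_1,\dots,i_k)$, and just before its final $\mathsf{ret}$:

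- no agent has the head;
- the agents below $x_{i_1}$ are busy, with cursors equal to their addresses;
- $x_{i_1},\dots,x_{i_k}$ are busy, the cursor of each but the last is the next of them, and the cursor of $x_{i_k}$ is the entry $p$ of the instruction;
- all other agents are idle.

The conditions of these instructions are therefore met, since no element of $X$ lies in $(x_{j-1},x_j)$ or above $x_w$. During $\mathit{run}(i_1,\dots,i_k,j)$, the agents $x_j,x_{i_k},\dots,x_{i_1}$ form a tape as in (i). The only busy agent that can satisfy $x<y=u$ is the cell following the one with the head, and there is no such agent when the head is at $x_{i_1}$. So all steps are accepted, and the last one moves the head to $z_*\notin X$. At the end of the test, all agents in $X$ are idle and have no head. ∎

**Bounded machines.** First-order formulas over words of instructions quantify over occurrences of instructions. They can test opcodes, compare occurrences by their order in the word, and compare entries by size. A register always contains the entry $v$ of some instruction, so formulas can refer to its content.

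**Lemma 7.** *If $M$ is bounded, then there are first-order formulas that say, for any prefix of a word, whether the run of $\mathcal R_M$ on it exists and what configuration it reaches.*

*Proof.* Consider first a run on a factor without jumps, starting from the fresh configuration at a given entry $z$. Which components an instruction overwrites, and with what, depends only on the instruction and on $z$. So, if we ignore the conditions, the value of each component at any moment is given by the last instruction that wrote it, or by the fresh configuration if there is none. This is first-order definable. The run exists iff these values satisfy the conditions of every instruction, which is first-order too. In particular, "$z$ passes this factor" is first-order.

Now write the word, without its first instruction, as $\sigma_1\gamma_1\cdots\sigma_k\gamma_k\sigma_{k+1}$, where the $\gamma_i$ are jumps and the $\sigma_i$ are tests. Let $g_i$ be the map of $\gamma_i$, and let $P_i$ be the set of entries $v$ of the word that pass $\sigma_i$. If $M$ visits $s$ cells, then $|P_i|<s$ by Lemma 6(i). Hence the rank of an element in $P_i$ is first-order definable.

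For $i<k$, define a partial map $f_i$ on $\{1,\dots,s\}$ by putting $f_i(j)=j'$ if $g_i$ takes the $j$-th smallest element of $P_i$ to the $j'$-th smallest element of $P_{i+1}$. For each partial map $f$, the property $f_i=f$ of the jump $\gamma_i$ is first-order.

Each $f_i$ is non-decreasing. The non-decreasing partial maps on $\{1,\dots,s\}$ form a finite monoid satisfying $f^s=f^{s+1}$, because every orbit $j,f(j),f^2(j),\dots$ is monotone as long as it is defined. In a finite monoid satisfying such an identity, the value of a product is first-order definable from the sequence of its factors [21, 19]. So $f_{i-1}\circ\dots\circ f_1$ is first-order definable from $\gamma_i$.

Let $z_i$ be the address at the beginning of $\sigma_i$. The run gets through $\gamma_i$ iff $z_1\in P_1$ and $f_{i-1}\circ\dots\circ f_1$ is defined on the rank of $z_1$. In that case, its value is the rank of $z_i$ in $P_i$, and $z_{i+1}=g_i(z_i)$. Thus the configuration after every jump is definable, and the first paragraph of the proof covers the moments between jumps. ∎

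**Unbounded machines.** The tests of Lemma 6(ii) are exponentially long. This does no harm, because logarithmically many addresses suffice to evaluate an $\mathrm{NC}^1$ formula. Boolean formulas below are built from literals, which have depth 0, using $\land$ and $\lor$ of arbitrary fan-in.

**Lemma 8.** *Let $\varphi$ be a Boolean formula of depth at most $d$, and suppose that $M$ visits more than $2d+3$ cells. For every assignment $\alpha$, there is a word $\omega_\alpha$ of length $|\varphi|\cdot2^{O(d)}$ that belongs to $L_M$ iff $\alpha$ satisfies $\varphi$. Its entries come from a fixed set of $2d+4$ dyadic numbers with $O(\log(d+2))$ digits. The words $\omega_\alpha$ differ only in the entries $v$ of some jumps, each of which depends on one variable.*

*Proof.* Take $2d+3$ such dyadic numbers as $X$, and one more as $z_*$. We name the elements of $X$, in increasing order, by the integers from $-(d+1)$ to $d+1$.

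For $k\le d+1$ and a formula $\psi$ of depth less than $k$, we construct a sequence $G_k(\psi)$ of jumps with entries in $[-k,k]$. The composition of their maps will send $0$ to $-k$ if $\psi$ is true under $\alpha$, and to $k$ if it is false.

For a literal, take $\mathsf{jump}(0,-k)$ or $\mathsf{jump}(0,k)$ accordingly. For $\psi=\psi_1\land\dots\land\psi_m$, write
$$G_{k-1}(\psi_l)\quad\mathsf{jump}(k-1,k)\quad\mathsf{jump}(1-k,0)$$
for each $l$, and finish with $\mathsf{jump}(0,-k)$. The displayed block fixes $k$. It sends $0$ to $0$ if $\psi_l$ is true, and to $k$ otherwise. So the whole sequence is as required. For a disjunction, reverse the signs in the three added jumps.

The sequence $G_{d+1}(\varphi)$ has $O(|\varphi|)$ jumps. To obtain $\omega_\alpha$, insert the test of Lemma 6(ii) before each of them, prefix the instruction $\mathsf{jump}(0,0)$, and append $\mathsf{ret}(0,0)$. The address starts at $0$ and stays in $X$, so all tests are passed. The final instruction is read in the fresh configuration at $-(d+1)$ or at $d+1$. It is accepted in the first case only. ∎

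**From the automaton to an ontology.**

*Proof of Theorem 5.* We use the frames of Section 2 with the opcodes of $\mathcal R_M$, choosing $K$ large enough. Frame $n$ *spells* the instruction $(o,u,p,v)$ if $a_{n+1}$ is an anchor, the frame has opcode $o$, and $u,p,v$ are the minima of $S_{n,2},S_{n,3},S_{n,4}$. Let $\omega_{\mathcal D}$ be the word spelled by frames $0,1,\dots$, up to the first one that spells nothing.

Slots 0 and 1 will carry the registers. For $n\ge1$, let $x_n,y_n,\kappa_n$ be the registers and the control state of $\mathcal R_M$ after $n$ instructions of $\omega_{\mathcal D}$. Call $n$ *live* if this configuration exists, and $y_j\in S_{j,0}$ and $x_j\in S_{j,1}$ for all $j$ with $1\le j<n$. We define atoms $H_\kappa$, $V_0$ and $V_1$ with the following property.

$(\ast)$ $H_\kappa$ holds exactly at the anchors $a_n$ with $n$ live and $\kappa_n=\kappa$. The atoms $V_0$ and $V_1$ hold exactly at the timestamps of the form $a_n+y_n$ and $a_n+1+x_n$, respectively, with $n$ live.

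Write $(z_0,\dots,z_4)$ for $(y,x,u,p,v)$, and write $V_i$ for $J_i$ when $i=2,3,4$. A *transition* $\theta$ consists of a control state $\kappa$, an opcode $o$ and an order type $\pi$ of $(z_0,\dots,z_4)$ that together satisfy the conditions in the table. It determines the next control state $\kappa_\theta$. It also determines indices $\iota_0(\theta)\in\{0,1,4\}$ and $\iota_1(\theta)\in\{1,4\}$ of the values that become the new cursor and the new address. Note that $\iota_j(\theta)\ge j$. For the first instruction, we add a transition $\theta_0$ with the fresh control state and $\iota_0(\theta_0)=\iota_1(\theta_0)=4$.

Extend (1) with the following equations, where $j\in\{0,1\}$ and $0\le i<l\le4$:
$$
\begin{aligned}
E_{\theta_0}&:=(\mathsf{age}(\mathit{First})\le K)\land\textstyle\bigvee_oO_o\land\bigwedge_{i=2}^4\mathsf{seen}(V_i),\\
E_\theta&:=(\mathsf{age}(H_\kappa)\le K)\land O_o\land\textstyle\bigwedge_{i=0}^4\mathsf{seen}(V_i)\land\mathit{ord}_\pi\qquad\text{for }\theta=(\kappa,o,\pi),\\
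H_\kappa&:=\textstyle\bigvee_{\theta\,:\,\kappa_\theta=\kappa}E_\theta,\\
V_j&:=I_j\land\textstyle\bigvee_\theta\big(\mathsf{seen}(E_\theta)\land(\mathsf{age}(V_{\iota_j(\theta)})=K+j-\iota_j(\theta))\big),\\
\mathit{Lt}_{il}&:=V_l\land(\mathsf{age}(V_i)>l-i),\\
\mathit{Gt}_{il}&:=V_l\land(\mathsf{age}(V_i)<l-i),\\
A&:=\textstyle\bigvee_\kappa H_\kappa.
\end{aligned}
$$
Here $\mathit{ord}_\pi$ has one conjunct for each pair $i<l$. It is $\mathsf{seen}(\mathit{Lt}_{il})$ if $z_i<z_l$ in $\pi$, it is $\mathsf{seen}(\mathit{Gt}_{il})$ if $z_i>z_l$, and it is the conjunction of their negations if $z_i=z_l$. Let $\boldsymbol q_M$ consist of the program that Lemma 1 gives for this system and the atom $A$. All its ranges have the required form.

We verify $(\ast)$ by induction on frames. No $E_\theta$ holds at $a_0$, so $V_0$ and $V_1$ are false in frame 0. Suppose $(\ast)$ holds up to the end of frame $n$. Then each $V_i$ holds at most once in this frame, at a timestamp $a_n+i+z_i$.

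If $V_i$ and $V_l$ both occur in the frame and $i<l$, then the age of $V_i$ at the occurrence of $V_l$ is $l-i+z_l-z_i$. So, when all five atoms occur, $\mathit{ord}_\pi$ holds at $a_{n+1}$ iff $\pi$ is the order type of their positions. It follows that some $E_\theta$ holds at $a_{n+1}$ iff $n+1$ is live. This $\theta$ is unique and is the transition taken by $\mathcal R_M$. This gives $(\ast)$ for the atoms $H_\kappa$.

If no $E_\theta$ holds at $a_{n+1}$, then $V_0$ and $V_1$ are false in frame $n+1$. Otherwise, let $i=\iota_j(\theta)$, and consider a timestamp $a_{n+1}+j+z$ in slot $j$. If $i>j$, the last earlier occurrence of $V_i$ is the one in frame $n$. Its age is $K+j-i+z-z_i$, so $V_j$ holds iff $z=z_i$. If $i=j$, the same is true up to and including the first occurrence of $V_j$ in the slot. After that, the age of $V_j$ is below $1$ for the rest of the slot, so there is no second occurrence. This completes the proof of $(\ast)$.

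(i) Let $M$ be bounded. The word $\omega_{\mathcal D}$, with its opcodes and the comparisons between its entries, is FO$(<)$-definable in $\mathcal D$: represent each instruction by the anchor that ends its frame. By Lemma 7 and $(\ast)$, the atoms $H_\kappa$, $V_0$ and $V_1$ are FO$(<)$-definable. The remaining atoms are obtained from these and from (1) without recursion, so they are definable too. By Lemma 1, the formula

"$\mathcal D$ contains a false fact, or $A$ holds at $t$ in the solution"

is an FO$(<)$-rewriting of $\boldsymbol q_M$.

(ii) Let $M$ be unbounded. Every problem in $\mathrm{NC}^1$ has formulas of polynomial size and depth $d=O(\log n)$ on inputs of length $n$. Lemma 8 turns them into words $\omega_\alpha$ of polynomial length.

Build an instance without facts whose anchors are $0,K,\dots,|\omega_\alpha|K$. In each frame but the last, put the entries of the corresponding instruction into slots 2, 3 and 4, one timestamp into the slot of its opcode, and the whole set $X$ into slots 0 and 1. The registers only take values in $X$. So, by $(\ast)$, the last anchor is a certain answer iff $\omega_\alpha\in L_M$, that is, iff $\alpha$ satisfies the formula. The number and order of the timestamps do not depend on $\alpha$, and each timestamp depends on at most one variable. Hence this reduction is a projection. ∎

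**Corollary 9.** *For hornMTL-OMQs with ranges $(0,r\rangle$, each of FO$(<)$-rewritability, FO$(<,+)$-rewritability and membership in $\mathrm{AC}^0$ is undecidable. Moreover, no computable function of the OMQ bounds the size of its shortest FO$(<)$-rewriting when one exists.*

*Proof.* Each of the three properties holds for $\boldsymbol q_M$ iff $M$ is bounded.

A rewriting of size $k$ yields polynomial-size circuits of depth at most $ck$, for an absolute constant $c$. For every $d$, some family of polynomial-size formulas of depth $d+1$ has no polynomial-size circuits of depth $d$ [22, 16]. By Lemma 8 and the projection above, if $\boldsymbol q_M$ has a rewriting of size $k$, then $M$ visits at most $2(ck+1)+3$ cells. A computable bound on $k$ would therefore make boundedness decidable. ∎

**Corollary 10.** *The following problems are undecidable:*

*(i) whether the language of a deterministic timed automaton, with timestamps written in binary, is in $\mathrm{AC}^0$, even for six clocks and a one-letter alphabet;*

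*(ii) whether the language of a deterministic register automaton over $(\mathbb Q,<)$ is definable in first-order logic with the order on positions and the order on data values.*

*Proof.* (i) The solution of the system for $\boldsymbol q_M$ is computed by a deterministic timed automaton whose six clocks are reset at the occurrences of $Z,V_0,\dots,V_4$. The clocks give the ages of these atoms. Every other temporal test only asks whether the current timestamp is the first one, or whether an atom has occurred in the current slot or since the last anchor (inclusive). This information fits in the finite control. Let the automaton accept if $A$ holds at the last timestamp. By the proof of Theorem 5, its language is in $\mathrm{AC}^0$ if $M$ is bounded and is $\mathrm{NC}^1$-hard otherwise.

(ii) The rationals in $(0,1)$ are order-isomorphic to $\mathbb Q$. If $M$ is bounded, then $L_M$ is first-order definable by Lemma 7. If $M$ is unbounded, a defining sentence together with Lemma 8 would put $\mathrm{NC}^1$ in $\mathrm{AC}^0$. To have one data value per position, spell each instruction as three positions labelled by its opcode and by $1,2,3$. This needs two more registers and affects neither argument. ∎

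## 6 Conclusion

We have shown that the uniform rewritability results of [20] cannot be turned into a decision procedure for individual OMQs. Among the three types of ranges distinguished there, infinite ranges always give FO$(<)$-rewritability, punctual ranges admit an effective classification of data complexity, and non-punctual ranges lead to undecidability even for Horn ontologies. This reverses the usual situation in MTL, where punctuality is the source of undecidability. Any algorithm that looks for rewritings must either miss some or fail to terminate on some inputs.

Several questions remain open. Our programs use conjunction and both temporal operators, so the results do not cover the core fragments of [20] or ontologies with $\Diamond_\varrho$ only. Lemma 6 needs two registers, and we do not know whether Corollary 10 holds with one register or one clock. Finally, Theorem 5 gives $\mathrm{NC}^1$-hardness rather than L-hardness, which leaves open whether FO(RPR)-rewritability is decidable for non-punctual Horn OMQs.
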